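\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[colorlinks=true,urlcolor=black,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\rng}{\mathsf{r}}

\begin{document}

\title[Reconstruction by Factorising Ultrafilters]{Reconstructing Steinberg Algebras of Ample Semicategories by Factorising Ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bice, Jones and Kudryavtseva showed that an algebra with a Boolean-Cartan restriction semigroup $B$ is the Steinberg algebra of the ultrafilter semicategory of $B$. We give a short self-contained proof of their theorem over an arbitrary unital ring. The central step is that an ultrafilter containing $ab$ is, in exactly one way, a product of an ultrafilter containing $a$ and an ultrafilter containing $b$. We obtain this directly from the distributive law of the algebra, and deduce from it both the convolution formula and the \'etale structure.
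\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Steinberg algebras were introduced in \cite{Steinberg2010,CFST14} as convolution algebras of ample groupoids, and were later defined for ample categories, see \cite{Kud25}. A basic problem is to recognise them among abstract algebras. The model is the work of Kumjian \cite{Kumjian1986} and Renault \cite{Renault2008} on diagonals and Cartan subalgebras of $C^*$-algebras. Algebraic counterparts were found by Armstrong et al.\ \cite{Arm23}, using quasi-Cartan pairs, and recently by Brownlowe, Clark, Lin and Naingue \cite{BCLN26}, using Cartan inverse semigroups. Both of these papers produce twisted groupoids and work over commutative rings.

We are concerned with the untwisted theorem of Bice, Jones and Kudryavtseva \cite[Theorem 7.6]{BJK26}, which needs neither inverses nor commuting scalars. It says that if a $K$-algebra $A$ has a Boolean-Cartan restriction semigroup $B$, then $A$ is isomorphic to the Steinberg algebra $K\UU(B)$ of the Hausdorff ample semicategory $\UU(B)$ of ultrafilters of $B$. Conversely, the Steinberg algebra of every Hausdorff ample semicategory contains such a semigroup \cite[Proposition 7.2]{BJK26}.

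The original proof, which is the only one we know of, goes through non-commutative Stone duality. First $B$ is shown to be semi-Boolean, by way of Byrne's characterisation of Boolean algebras. Stone's representation theorem is extended to this setting and ultrafilters are identified with prime filters. Next, filters are transported along the source map, range ultrafilters are constructed, and these are used to obtain the semicategory and to represent $B$ by its sections. Finally, elements of $A$ are rewritten as combinations of disjoint elements of $B$. Building sources and ranges before products is also the usual order in related dualities, see \cite{KL17,Lawson2026}.

Our proof starts with products instead. If an ultrafilter $U$ contains $ab$, its two factors can be written down at once: they are generated by
\[\{v\leq a\mid vb\in U\}\qquad\text{and}\qquad\{w\leq b\mid aw\in U\}.\]
They are ultrafilters because $(a-v)b=ab-vb$ and $a(b-w)=ab-aw$ in $A$. Existence and uniqueness of this factorisation is exactly the convolution formula for basic characteristic functions. Sources and ranges, together with their continuity, are the special cases in which $a$ or $b$ is a projection. We thus have no need for joins, Boolean algebras, prime filters or a separate construction of ranges. Disjoint decompositions are replaced by a shortest relation argument, and closure of $K\UU(B)$ under convolution comes out of the isomorphism.

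The theorem, the definitions and the notation are those of \cite{BJK26}, and we point out below the steps that we keep from there. For filters in inverse semigroups, a factorisation using inverses appears in work of Bice and Starling \cite[Proposition 6.16]{BS19}. What we add is the inverse-free construction above and its use as the basis of the whole proof. We do not reprove the results of \cite{BJK26} on abstract semi-Boolean restriction semigroups or on general \'etale semicategories, which go beyond what the reconstruction theorem requires.

\subsection{Outline}

Section~\ref{s:BC} gives the definitions and two elementary identities. In Section~\ref{s:spaces} we prove a test for ultrafilters and use it to describe their topology. The factorisation is Theorem~\ref{Factorisation} in Section~\ref{s:fact}. From it we deduce in Section~\ref{s:ample} that $\UU(B)$ is a Hausdorff ample semicategory, and in Section~\ref{s:rec} that $A\cong K\UU(B)$, see Theorem~\ref{Main}. Only Zorn's lemma and elementary general topology are used without proof.

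\section{Boolean-Cartan Restriction Semigroups}\label{s:BC}

Let $K$ be a unital ring, possibly non-commutative. A \emph{$K$-algebra} is a unital $K$-bimodule $A$ with an associative biadditive product such that $k(xy)=(kx)y$, $(xk)y=x(ky)$ and $(xy)k=x(yk)$, for $k\in K$ and $x,y\in A$.

Let $B$ be a semigroup and $P\subseteq B$ a commutative subsemigroup of idempotents, called \emph{projections}. Write $a\leq b$ if $a\in bP$. Suppose that for each $b\in B$ there is a least $p\in P$ with $bp=b$, and call it $\src(b)$. Then $\leq$ is reflexive and transitive. It is also antisymmetric, since $a=bp$ and $b=aq$ give $a=ap$ and so $b=apq=aqp=a$. We say that $B$ is a \emph{restriction semigroup} if, for $a,b\in B$ and $p\in P$,
\begin{gather}
\tag{Ehresmann}\label{Ehresmann}\src(ab)=\src(\src(a)b),\\
\tag{Restriction}\label{Restriction}pb\leq b.
\end{gather}

\begin{definition}[{\cite[Definition 7.1]{BJK26}}]
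Let $B$ be a multiplicative subsemigroup of a $K$-algebra $A$ which generates $A$, commutes with $K$, and is a restriction semigroup with projections $P$. It is called \emph{Boolean-Cartan} if
\begin{gather}
\tag{Torsion-Free}\label{TorsionFree}kb\neq0\quad\text{for all }k\in K\setminus\{0\}\text{ and }b\in B\setminus\{0\},\\
\tag{Subtractive}\label{Subtractive}q-p\in P\quad\text{for all }p,q\in P\text{ with }p\leq q,
\end{gather}
and there is a map $\wedge:A\times B\to A$, linear in the first variable, such that $a\wedge b$ is the meet of $a$ and $b$ in $(B,\leq)$ whenever $a,b\in B$.
\end{definition}

For the remainder of the paper,
\begin{center}
\textbf{$B$ is a Boolean-Cartan restriction semigroup in a $K$-algebra $A$.}
\end{center}

As $B$ is a semigroup commuting with $K$, each element of $A$ is a finite sum $\sum_ik_ib_i$ with $k_i\in K$ and $b_i\in B$. By \eqref{Subtractive} we have $0\in P$, so $0$ is the least element of $B$ and $\src(0)=0$. By \eqref{Restriction} we have $(ap)(bq)\in abP$ for $p,q\in P$, so the product of $B$ is monotone in both variables.

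\begin{lemma}\label{Identities}
Let $a,b\in B$.
\begin{enumerate}
\item If $c\leq b$, then $b-c\in B$, $b-c\leq b$ and $(b-c)\wedge c=0$.
\item If $v,v'\leq a$ and $w,w'\leq b$, then
\[\tag{Interchange}\label{Interchange}vw\wedge v'w'=(v\wedge v')(w\wedge w').\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $c=bp$ then $b-c=b(\src(b)-\src(b)p)\in bP$ by \eqref{Subtractive}. Linearity gives $(b-c)\wedge c=c-c=0$.

(2) First note that $cp\wedge cq=cpq$ for all $c\in B$ and $p,q\in P$. Indeed, $cpq$ is a lower bound, and any lower bound $d$ satisfies $d=dp\leq cqp$. Now write $v=ap$, $v'=ap'$, $w=bq$ and $w'=bq'$. By \eqref{Restriction} there are $r,r'\in P$ with $pb=br$ and $p'b=br'$. Then $pp'b=brr'$, so
\[vw\wedge v'w'=abrq\wedge abr'q'=abrr'qq'=(app')(bqq')=(v\wedge v')(w\wedge w').\qedhere\]
\end{proof}

\section{Ultrafilter Spaces}\label{s:spaces}

For $F\subseteq B$, let $F^\leq$ be the set of elements lying above some element of $F$. A non-empty set $F$ is \emph{directed} if any two of its elements have a lower bound in $F$, and is a \emph{filter} if also $F=F^\leq$. An \emph{ultrafilter} is a filter which is maximal among those not containing $0$. In particular, an inclusion between ultrafilters is an equality.

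The first part of the next lemma is well known, see \cite[Lemma 3.2]{Exel2009}. The second is a local form of the familiar test for ultrafilters of sets.

\begin{lemma}\label{Test}
Let $U$ be a filter with $0\notin U$, and fix $b\in U$.
\begin{enumerate}
\item If $U$ is an ultrafilter and $c\in B\setminus U$, then $c\wedge u=0$ for some $u\in U$.
\item $U$ is an ultrafilter if and only if
\[\tag{Splitting}\label{Splitting}c\leq b\qquad\Rightarrow\qquad c\in U\ \text{ or }\ b-c\in U.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The filter $(c\wedge U)^\leq$ strictly contains $U$, so it contains $0$.

(2) Let $U$ be an ultrafilter and let $c\leq b$ with $c\notin U$. With $u$ as in (1), we get $(b-c)\wedge u=b\wedge u\in U$, so $b-c\in U$. Conversely, assume \eqref{Splitting}, let $F\supseteq U$ be a filter with $0\notin F$, and take $f\in F$. Then $c=b\wedge f\in F$, so $b-c\notin F$ by Lemma~\ref{Identities}(1). Hence $c\in U$ and so $f\in U$.
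\end{proof}

Let $\UU(B)$ be the set of ultrafilters and put
\[O_b=\{U\in\UU(B)\mid b\in U\}.\]
Since $O_a\cap O_b=O_{a\wedge b}$, these sets are a basis for a topology on $\UU(B)$. By Zorn's lemma, $O_b$ is empty only when $b=0$.

\begin{proposition}\label{Space}
The space $\UU(B)$ is Hausdorff and every $O_b$ is compact.
\end{proposition}

\begin{proof}
For distinct $U,V\in\UU(B)$, pick $c\in V\setminus U$ and then $u\in U$ with $c\wedge u=0$. The sets $O_u$ and $O_c$ separate $U$ and $V$.

For compactness we show that every ultrafilter $\mathfrak{X}$ of subsets of $O_b$ converges. The set $F=\{c\leq b\mid O_c\in\mathfrak{X}\}$ contains $b$, omits $0$ and is closed under meets. If $c\leq b$, then $O_b=O_c\cup O_{b-c}$ by \eqref{Splitting}, so $c\in F$ or $b-c\in F$. Thus $F^\leq\in O_b$ by Lemma~\ref{Test}. Every neighbourhood of $F^\leq$ contains $O_c$ for some $c\in F$, so $\mathfrak{X}$ converges to $F^\leq$.
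\end{proof}

\section{Unique Factorisation}\label{s:fact}

From here on we write $S=\UU(B)$. As in \cite[Proposition 6.3]{BJK26}, put
\[S^2=\{(V,W)\in S\times S\mid 0\notin VW\}\qquad\text{and}\qquad V\cdot W=(VW)^\leq\quad\text{for }(V,W)\in S^2,\]
where $VW=\{vw\mid v\in V,\ w\in W\}$. The next lemma shows that $V\cdot W\in S$.

\begin{lemma}\label{Product}
If $F\subseteq B$ is directed, $W\in S$ and $0\notin FW$, then $(FW)^\leq\in S$.
\end{lemma}

\begin{proof}
By monotonicity, $(FW)^\leq$ is a filter, and it omits $0$. Fix $a\in F$ and $b\in W$. Any $c\leq ab$ has the form $a(bp)$ with $p\in P$. Since $W$ contains $bp$ or $b-bp$, the set $FW$ contains $c$ or $a(b-bp)=ab-c$. Now apply Lemma~\ref{Test}.
\end{proof}

If $a\in V$ and $b\in W$, then $ab\in V\cdot W$ whenever this product is defined. The converse is our key result.

\begin{theorem}\label{Factorisation}
For all $a,b\in B$ and $U\in O_{ab}$, there is exactly one pair $(V,W)\in O_a\times O_b$ with $V\cdot W=U$.
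\end{theorem}

\begin{proof}
Put
\[F=\{v\leq a\mid vb\in U\}\qquad\text{and}\qquad G=\{w\leq b\mid aw\in U\}.\]
Then $a\in F$, $b\in G$ and $0\notin F\cup G$. For $v,v'\in F$ and $w,w'\in G$, \eqref{Interchange} gives
\[(v\wedge v')b=vb\wedge v'b,\qquad a(w\wedge w')=aw\wedge aw',\qquad vw=vb\wedge aw.\]
The right-hand sides lie in $U$. So $F$ and $G$ are closed under meets and $FG\subseteq U$.

If $v\leq a$ then $vb\leq ab$, so $U$ contains $vb$ or $ab-vb=(a-v)b$. That is, $v\in F$ or $a-v\in F$. Hence $V=F^\leq$ is an ultrafilter, by Lemma~\ref{Test}. So is $W=G^\leq$, because $ab-aw=a(b-w)$. As $VW\subseteq(FG)^\leq\subseteq U$, the product $V\cdot W$ is defined and contained in $U$, hence equal to $U$.

Suppose also that $V'\cdot W'=U$ with $a\in V'$ and $b\in W'$. Then $a\wedge v\in F$ for all $v\in V'$, and $b\wedge w\in G$ for all $w\in W'$. So $V'\subseteq V$ and $W'\subseteq W$, and both inclusions are equalities.
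\end{proof}

\begin{corollary}\label{Homeo}
The set $S^2$ is closed in $S\times S$, the product is continuous, and for all $a,b\in B$ it restricts to a homeomorphism
\[m_{a,b}:S^2\cap(O_a\times O_b)\to O_{ab}.\]
\end{corollary}

\begin{proof}
The complement of $S^2$ is $\bigcup_{ab=0}O_a\times O_b$, and the preimage of $O_c$ under the product is $S^2\cap\bigcup_{ab\leq c}O_a\times O_b$. So $m_{a,b}$ is a continuous map between compact Hausdorff spaces, and it is bijective by Theorem~\ref{Factorisation}.
\end{proof}

\section{Ample Semicategories}\label{s:ample}

We recall the terminology of \cite[\S\S3--4]{BJK26}. A \emph{semigroupoid} is a set $T$ with a product defined on some $T^2\subseteq T\times T$, such that if either of $(xy)z$ and $x(yz)$ is defined then both are and they agree. A \emph{unit} is an element that acts as the identity in every product in which it occurs, and $T^0$ is the set of units. If $xe$ and $xf$ are defined for units $e$ and $f$, then so are $(xe)f$ and $ef$, whence $e=ef=f$. This unit, if it exists, is the \emph{source} $\src(x)$. Symmetrically, the \emph{range} $\rng(x)$ is the unique unit $e$, if any, for which $ex$ is defined. Thus $\rng$ has domain $T^0T$.

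A \emph{semicategory} is a semigroupoid in which every element has a source, and $xy$ is defined exactly when $\rng(y)$ exists and equals $\src(x)$. A semicategory with a topology is \emph{\'etale} if the product and $\rng$ are continuous, $T^0T$ is open, and $\src:T\to T$ is a local homeomorphism. It is \emph{ample} if, in addition, $T^2$ is closed and $T$ has a basis of compact open sets.

\begin{theorem}\label{Ample}
The ultrafilters $S=\UU(B)$ form a Hausdorff ample semicategory. Its unit space is $\bigcup_{p\in P}O_p$, and $\src$ maps each $O_b$ homeomorphically onto $O_{\src(b)}$.
\end{theorem}

\begin{proof}
\emph{Associativity and units.} These are checked as in \cite[Proposition 6.3]{BJK26}. By monotonicity, each of $(U\cdot V)\cdot W$ and $U\cdot(V\cdot W)$ is defined exactly when $0\notin UVW$, and then equals $(UVW)^\leq$. Let $p\in P$ and $E\in O_p$. Since $pu\leq u$ and $up\leq u$ for all $u$, each of $E\cdot U$ and $U\cdot E$ contains $U$ when it is defined, and so equals $U$. Hence $O_p\subseteq S^0$.

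\emph{Sources.} Let $U\in O_b=O_{b\src(b)}$. The second coordinate of $m_{b,\src(b)}^{-1}(U)$ is a unit, so the first is $U$ and the second is $\src(U)$. Thus $\src$ is defined everywhere and maps $O_b$ continuously into $O_{\src(b)}$. If $U$ is a unit then $U=U\cdot\src(U)=\src(U)$. So $S^0=\bigcup_{p\in P}O_p$, and $E\cdot E=E$ for every unit $E$.

\emph{Ranges.} By Theorem~\ref{Factorisation}, the set
\[S^0S=\bigcup_{p\in P,\ b\in B}O_p\cdot O_b=\bigcup_{p\in P,\ b\in B}O_{pb}\]
is open. On $O_{pb}$ the map $\rng$ is the first coordinate of $m_{p,b}^{-1}$, so it is continuous.

\emph{Composable pairs.} By \eqref{Ehresmann}, and because $\src(c)=0$ only for $c=0$,
\begin{equation}\label{Zero}
\src(a)b\neq0\qquad\Rightarrow\qquad ab\neq0.
\end{equation}
If $V\cdot W=(V\cdot\src(V))\cdot W$ is defined then so is $\src(V)\cdot W$, that is, $\rng(W)=\src(V)$. Conversely, let $\src(V)\cdot W$ be defined, and take $v\in V$ and $w\in W$. We saw that $\src(v)\in\src(V)$, so $\src(v)w\neq0$ and hence $vw\neq0$. Thus $V\cdot W$ is defined, and $S$ is a semicategory.

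\emph{The source map is a local homeomorphism.} Let $E\in O_{\src(b)}$. As $\src(b)E\subseteq EE\subseteq E$, we have $0\notin bE$ by \eqref{Zero}. So $U=(bE)^\leq$ is an ultrafilter by Lemma~\ref{Product}, and it contains $b\src(b)=b$. Also $UE\subseteq(bEE)^\leq\subseteq U$, so $\src(U)=E$. Any $V\in O_b$ with $\src(V)=E$ satisfies $bE\subseteq V\cdot E=V$, so $V=U$. Thus $\src:O_b\to O_{\src(b)}$ is a continuous bijection of compact Hausdorff spaces, hence a homeomorphism.

The remaining conditions are in Proposition~\ref{Space} and Corollary~\ref{Homeo}.
\end{proof}

\section{Reconstruction}\label{s:rec}

Let $KS$ be the $K$-bimodule of locally constant functions $S\to K$ with compact support. By Proposition~\ref{Space}, it contains the characteristic function $\chi_{O_b}$ of each $O_b$.

\begin{proposition}\label{Linear}
There is a unique linear map $x\mapsto\hat{x}$ from $A$ to $KS$ such that $\hat{b}=\chi_{O_b}$ for all $b\in B$, and it is bijective.
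\end{proposition}

\begin{proof}
\emph{Existence and uniqueness.} We must send $\sum_ik_ib_i$ to $\sum_ik_i\chi_{O_{b_i}}$. To see that this is well defined, suppose $\sum_ik_ib_i=0$ and let $U\in S$. By Lemma~\ref{Test}(1), some $u\in U$ lies below every $b_i\in U$ and has meet $0$ with every $b_i\notin U$. Then
\[0=\Big(\sum_ik_ib_i\Big)\wedge u=\Big(\sum_ik_i\chi_{O_{b_i}}(U)\Big)u,\]
so $\sum_ik_i\chi_{O_{b_i}}(U)=0$ by \eqref{TorsionFree}. The resulting map is left linear. It is also right linear, since $B$ commutes with $K$.

\emph{Surjectivity.} Every element of $KS$ is a linear combination of characteristic functions of compact open sets, namely its non-zero level sets. Such a set is a finite union $O_{b_1}\cup\dots\cup O_{b_n}$. As $O_a\cap O_b=O_{a\wedge b}$, inclusion--exclusion shows that its characteristic function lies in the image.

\emph{Injectivity.} For $x\in A$ and $c\in B$, the function $\widehat{x\wedge c}$ is the pointwise product of $\hat{x}$ and $\chi_{O_c}$, because this holds for $x\in B$. So the kernel is closed under $x\mapsto x-x\wedge c$. If the kernel is non-zero, choose a non-zero element $x=\sum_{i=1}^nk_ib_i$ in it with $n$ as small as possible. For each $j$, the element
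\[x-x\wedge b_j=\sum_{i\neq j}k_i(b_i-b_i\wedge b_j)\]
lies in the kernel and, by Lemma~\ref{Identities}(1), is a combination of $n-1$ elements of $B$. So it is zero, that is, $x=x\wedge b_j$. Applying this for $j=1,\dots,n$ in turn gives $x=ku$, where $k=k_1+\dots+k_n$ and $u=b_1\wedge\dots\wedge b_n$. Since $x\neq0$, both $k$ and $u$ are non-zero. But then $\hat{x}$ takes the value $k\neq0$ on the non-empty set $O_u$, a contradiction.
\end{proof}

\begin{remark}
The map $x\mapsto\hat{x}$ is that of \cite{BJK26}, and reading off $\hat{x}(U)$ from $x\wedge u$ for small $u\in U$ is the idea of \cite[Proposition 7.5]{BJK26}. The injectivity argument is modelled on Artin's proof of the linear independence of characters. Induction on the number of terms is also used in \cite[\S4]{BCLN26}, to show that an expectation is faithful. Proposition~\ref{Linear} is itself a close relative of Keimel's theorem \cite{Keimel1970} on commutative algebras generated by idempotents, with $\wedge$ in the role of the product.
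\end{remark}

The \emph{Steinberg algebra} of $S$ is $KS$ with the convolution product
\[(fg)(U)=\sum_{V\cdot W=U}f(V)g(W).\]
We do not assume that this makes $KS$ an algebra, as that is part of what we now prove.

\begin{theorem}[{\cite[Theorem 7.6]{BJK26}}]\label{Main}
Let $K$ be a unital ring and let $B$ be a Boolean-Cartan restriction semigroup in a $K$-algebra $A$. Then $\UU(B)$ is a Hausdorff ample semicategory, $K\UU(B)$ is a $K$-algebra under convolution, and $x\mapsto\hat{x}$ is an isomorphism of $A$ onto $K\UU(B)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{Ample} and Proposition~\ref{Linear}, it suffices to show that the convolution of $\hat{x}$ and $\hat{y}$ is defined and equals $\widehat{xy}$. Write $x=\sum_ik_ia_i$ and $y=\sum_jl_jb_j$, and fix $U\in S$. By Theorem~\ref{Factorisation}, the number of pairs $(V,W)\in O_{a_i}\times O_{b_j}$ with $V\cdot W=U$ is $1$ if $a_ib_j\in U$, and it is plainly $0$ otherwise. So the sum defining $(\hat{x}\hat{y})(U)$ has finitely many non-zero terms, and
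\[(\hat{x}\hat{y})(U)=\sum_{i,j}k_il_j\sum_{V\cdot W=U}\chi_{O_{a_i}}(V)\chi_{O_{b_j}}(W)=\sum_{i,j}k_il_j\chi_{O_{a_ib_j}}(U)=\widehat{xy}(U).\]
Thus the linear bijection $x\mapsto\hat{x}$ carries the product of $A$ to convolution. In particular, $KS$ is closed under convolution and inherits the algebra axioms from $A$.
\end{proof}

\begin{remark}
We used \eqref{Ehresmann} only to obtain \eqref{Zero}, in the proof of Theorem~\ref{Ample}. If this axiom is dropped, then $\UU(B)$ is still a semigroupoid and $A$ is still isomorphic to its convolution algebra, but $\UU(B)$ need not be a semicategory. For example, let $K\neq0$, $A=K[t]/(t^2)$, $B=\{0,1,t\}$ and $P=\{0,1\}$, with $x\wedge1$ and $x\wedge t$ the constant and linear terms of $x$, and $x\wedge0=0$. All the other axioms hold. The ultrafilter $\{t\}$ has source and range $\{1\}$, yet $\{t\}\cdot\{t\}$ is undefined.
\end{remark}

\end{document}
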